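# A short proof of effective equidistribution of expanding horospheres in $SO(d)\backslash SL_d(\mathbb R)/SL_d(\mathbb Z)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the two equidistribution theorems of Druţu and Peyerimhoff, for all $d\ge2$ and with their explicit constants. Both follow in a few lines from one mean-square inequality for horospherical averages. We quote no moment formula and use no spectral theory. In the plane, a scaling symmetry and the Cauchy–Schwarz inequality replace Eisenstein series. The same inequality also doubles the exponent in the estimate valid at all times.

## 1. Results and background

Fix $d\ge2$. Let $G=SL_d(\mathbb R)$, $\Gamma=SL_d(\mathbb Z)$, $K=SO(d)$, and let $\pi:K\backslash G\to\mathcal M=K\backslash G/\Gamma$ be the projection. As in [DP], the metric is normalized so that $s\mapsto Ke^{sY}g$ has speed $2(\operatorname{tr}Y^2)^{1/2}$ for traceless symmetric $Y$. Put
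$$
\alpha=\frac{\sqrt{d(d-1)}}2,\qquad Z=\frac{\operatorname{diag}(-1,\dots,-1,d-1)}{4\alpha},\qquad C_d=2\sqrt{\frac{2\zeta(d)}{d(d-1)\,\omega_d}},
$$
where $\omega_d$ is the volume of the unit ball in $\mathbb R^d$. The ray studied in [DP] is the unit speed ray $t\mapsto Ke^{-tZ}$. Its horospheres are
$$
\mathcal H(t)=\{Kg:\ |ge_d|^d=e^{\alpha t}\},\qquad t\in\mathbb R .
$$

All functions are real and Borel. The symbol $\oint$ denotes the average with respect to Riemannian volume, and $\|f\|_2^2=\oint_{\mathcal M}f^2$. For $f\in L^2(\mathcal M)$ put
$$
B=C_d\|f\|_2,\qquad D(t)=\oint_{\pi(\mathcal H(t))}f-\oint_{\mathcal M}f,
$$
where $D(t)$ is defined whenever the first integral converges absolutely. We exclude the trivial case $B=0$.

The following statement is [DP, Theorems 1.3 and 1.6], with the constants of [DP, Remark 1.5].

**Theorem 1 (Druţu–Peyerimhoff).** *Let $f\in C(\mathcal M)\cap L^2(\mathcal M)$.*

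*(a) Let $\varepsilon,\kappa>0$, $T_0=\frac1\varepsilon\log\frac{(\alpha+2\varepsilon)B}{\kappa}$ and $C_0=4B/\kappa$. For every $T\ge T_0$ there is $t\in[T,T+C_0e^{-\varepsilon T}]$ with*
$$|D(t)|<\kappa\, e^{-\alpha t/2+\varepsilon t}.$$

*(b) If $f\in C^1(\mathcal M)$, then for every $t\ge T_d=\frac4\alpha\log\frac{3\alpha}2$,*
$$|D(t)|\le\big(B+4\|\nabla f\|_\infty\big)\,e^{-\alpha t/4}.$$

We deduce it from a stronger inequality.

**Theorem 2.** *For every $f\in L^2(\mathcal M)$, $D(t)$ is defined for almost every $t$, and*
$$\int_{\mathbb R}D(t)^2e^{\alpha t}\,dt\le4\alpha B^2 .$$

The method also gives the following improvement, which is not needed for Theorem 1.

**Theorem 3.** *If $f\in C^1(\mathcal M)\cap L^2(\mathcal M)$ has bounded gradient, then for every $t\in\mathbb R$*
$$|D(t)|\le C_d\sqrt{8\alpha\,\|f\|_2\,\|\nabla f\|_2}\;e^{-\alpha t/2},$$
*and $D(t)=o(e^{-\alpha t/2})$ as $t\to\infty$.*

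### Previous work

For $d=2$, Zagier [Z] and Sarnak [Sa] obtained the rate $o(e^{-\alpha t/2})$ for smooth compactly supported $f$, using Eisenstein series. In higher rank, [DKL], [E] and [L] give rates for the related problem of translated unipotent orbits.

The only proof of Theorem 1 that I know is the one in [DP]. It has three parts.

1. Lattice point counts are related to horospheres through Iwasawa coordinates, fundamental domains, and a volume formula proved by Poisson summation.
2. A quoted variance bound for primitive lattice points then controls the signed integral $\int_{-\infty}^TD(t)e^{\alpha t}dt$. For $d\ge3$ this bound is due to Rogers [R] and Schmidt [Sc]. For $d=2$ Schmidt's elementary argument has a logarithmic loss, and the bound without that loss comes from the spectral theory of Eisenstein series [AM, KM, KY].
3. A real-variable argument about sign changes, which uses continuity of $D$, extracts pointwise information.

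### What is new

We test against all functions on $\mathbb R^d$, rather than indicators of balls. This bounds the integral of $D^2$, so the third part becomes a one-line pigeonhole argument that needs no continuity. The first part becomes one unfolding identity.

The variance bound is proved here in full. For $d\ge3$ it is a short computation. For $d=2$ we use a squaring argument that appears to be new: if the variance were too large at one scale, it would grow too fast at larger scales.

We also obtain the stated constant $C_2$ in the plane, where the proof in [DP, §6] gives $\sqrt2\,C_2$. Theorem 3 improves the exponent $\sqrt{d(d-1)}/8$ of Theorem 1(b) to $\sqrt{d(d-1)}/4$. I have not found this in the literature for $d\ge3$.

The two lemmas below are classical in substance. Lemma 4 is the unfolding behind Siegel's mean value theorem [Si, W]. Lemma 5 is a conditional form of the formulas of Rogers and Schmidt; computing second moments through such an average is standard, see [KY]. The operator $A$ is the dual Siegel transform studied in [Sk].

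### Prerequisites

We use that $SL_n(\mathbb Z)$ has finite covolume, which the statement already presupposes. We also use the quotient integration formula: for closed unimodular subgroups $G_1\subset G_2\subset G$, the invariant integral on $G/G_1$ is a positive constant times $\int_{G/G_2}\int_{G_2/G_1}$. The only arithmetic we need consists of the identities
$$
\frac{\varphi(n)}n=\sum_{q\mid n}\frac{\mu(q)}q,\qquad \sum_{q\ge1}\frac{\mu(q)}{q^2}=\frac1{\zeta(2)},\qquad \sum_{n\ge1}\frac{\varphi(n)}{n^d}=\frac{\zeta(d-1)}{\zeta(d)}\quad(d\ge3)
$$
for the Euler function $\varphi$ and the Möbius function $\mu$.

## 2. Theorem 2 implies Theorem 1

Let $X=G/\Gamma$ be the space of lattices $g\mathbb Z^d$. The symbols $\mathbb E$, $\operatorname{Var}$, $\operatorname{Cov}$ and $\|\cdot\|_2$ refer to its invariant probability measure. A function $f$ on $\mathcal M$ is a $K$-invariant function on $X$, and $\oint_{\mathcal M}f=\mathbb Ef$.

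The stabilizer $H$ of $e_d$ is the unimodular group of maps
$$
h(p,k)=(h_0p,\ k+z\cdot p),\qquad h_0\in SL_{d-1}(\mathbb R),\quad z\in\mathbb R^{d-1},
$$
where $(p,k)\in\mathbb R^{d-1}\times\mathbb R$. The invariant probability measure $\nu$ on $H/(H\cap\Gamma)$ is obtained by choosing $h_0$ uniformly in a fundamental domain for $SL_{d-1}(\mathbb Z)$ and, independently, $z$ uniformly in $[0,1)^{d-1}$. For a function $f$ on $X$, define a function on $V=\mathbb R^d\setminus\{0\}=G/H$ by
$$
Af(ge_d)=\int f(gh\mathbb Z^d)\,d\nu(h).
$$
Thus $Af(v)$ is the average of $f$ over the lattices that contain $v$ as a primitive vector.

The group $H$ acts on $\mathcal H(t)=Ke^{tZ}H$ transitively, isometrically and with compact stabilizers. So the normalized volume on $\mathcal H(t)/(H\cap\Gamma)$ is the image of $\nu$, and the same holds for its image $\pi(\mathcal H(t))$. Hence, for $K$-invariant $f$,
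$$
D(t)+\mathbb Ef=\int f(e^{tZ}h\mathbb Z^d)\,d\nu(h)=Af(v)\qquad\text{whenever }|v|^d=e^{\alpha t}. \tag{1}
$$

**Proof of Theorem 1.** (a) If the inequality failed almost everywhere on the interval, we would have
$$
\int_{\mathbb R} D(t)^2e^{\alpha t}dt\ \ge\ \kappa^2e^{2\varepsilon T}\cdot C_0e^{-\varepsilon T}\ =\ 4B\kappa e^{\varepsilon T}\ \ge\ 4(\alpha+2\varepsilon)B^2 .
$$
This contradicts Theorem 2.

(b) We may assume $L=\|\nabla f\|_\infty<\infty$. The curves $t\mapsto Ke^{tZ}h$ have unit speed, so the integrand in (1) is $L$-Lipschitz in $t$. Since $D$ is defined for some $t$, it is defined for all $t$ and is $L$-Lipschitz.

Apply (a) with $\varepsilon=\alpha/4$ and $\kappa=B$, so that $T_0=T_d$ and $C_0=4$. For $t\ge T_d$ we get $s\in[t,t+4e^{-\alpha t/4}]$ with $|D(s)|<Be^{-\alpha s/4}$. Therefore $|D(t)|\le|D(s)|+L(s-t)\le(B+4L)e^{-\alpha t/4}$. ∎

## 3. Proof of Theorem 2

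Give $V$ the measure $dm=dv/(2\zeta(d))$, and write $m(\psi)=\int\psi\,dm$. Denote the inner product and norm of $L^2(m)$ by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_m$. For a function $\psi$ on $V$ and $\Lambda\in X$, put
$$
S\psi(\Lambda)=\frac12\sum_{v\in\Lambda\text{ primitive}}\psi(v).
$$
We show that $S$ is adjoint to $A$, and then compute $AS$.

**Lemma 4.** *For $f\ge0$ on $X$ and $\psi\ge0$ on $V$,*
$$\mathbb E(f\,S\psi)=\int\psi\,Af\,dm .$$
*In particular $\mathbb E\,S\psi=m(\psi)$.*

By linearity, the identity also holds for signed functions with $\mathbb E(|f|\,S|\psi|)<\infty$.

*Proof.* The primitive vectors of $\mathbb Z^d$ form the orbit $\Gamma e_d=\Gamma/(H\cap\Gamma)$. Integrate $f(g\mathbb Z^d)\psi(ge_d)$ over $G/(H\cap\Gamma)$, fibring once over $G/\Gamma$ and once over $G/H$. This gives $\mathbb E(f\,S\psi)=c\int\psi\,Af\,dm$ for a constant $0<c<\infty$.

To find $c$, let $N_R(\Lambda)$ count the nonzero vectors of $\Lambda$ of length at most $R$. Each is a positive integer multiple of a unique primitive vector, so
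$$\mathbb EN_R=2c\sum_{n\ge1}m\{|v|\le R/n\}=c\,\omega_dR^d .$$
For every lattice, $R^{-d}N_R\to\omega_d$ as $R\to\infty$. A ball of radius $R\ge1$ is covered by $O(R^d)$ sets of diameter $1$. By taking differences, each of these contains at most $1+N_1$ lattice points. So $R^{-d}N_R=O(1+N_1)$, which is integrable, and dominated convergence gives $c=1$. ∎

When $d=2$, let $v^*$ be the vector orthogonal to $v$ with $\det(v^*,v)=1$.

**Lemma 5.** *For even $\psi\in C_c(V)$,*
$$
AS\psi(v)=\psi(v)+\begin{cases}m(\psi),&d\ge3,\\[4pt] \displaystyle\sum_{n\ge1}\frac{\varphi(n)}n\int_{\mathbb R}\psi(nv^*+uv)\,du,&d=2.\end{cases}
$$

*Proof.* We may assume $\psi\ge0$. Replacing $\psi$ by $\psi\circ g$, where $ge_d=v$ (and $ge_1=v^*$ if $d=2$), we may also assume $v=e_d$.

The vectors $\pm e_d$ are fixed by $H$ and contribute $\psi(e_d)$. Every other primitive vector of $\mathbb Z^d$ is uniquely of the form $(np,k)$, with $n\ge1$, $p\in\mathbb Z^{d-1}$ primitive, and $\gcd(k,n)=1$.

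Fix $h_0$, $n$, $p$ and one of the $\varphi(n)$ admissible classes $k_0+n\mathbb Z$. Since $z\cdot p$ is uniformly distributed modulo $1$,
$$
\int_{[0,1)^{d-1}}\sum_{l\in\mathbb Z}\psi\big(nh_0p,\ k_0+n(l+z\cdot p)\big)\,dz=\frac1n\int_{\mathbb R}\psi(nh_0p,u)\,du .
$$
So $AS\psi(e_d)-\psi(e_d)$ is the average over $h_0$ of
$$
\sum_{n\ge1}\frac{\varphi(n)}n\cdot\frac12\sum_{p\text{ primitive}}\int_{\mathbb R}\psi(nh_0p,u)\,du .
$$
If $d=2$, then $h_0=1$ and $p=\pm1$, which gives the claim. If $d\ge3$, Lemma 4 in dimension $d-1$ evaluates the average as
$$
\sum_{n\ge1}\frac{\varphi(n)}{n}\cdot\frac{n^{1-d}}{2\zeta(d-1)}\int_{\mathbb R^d}\psi\,dv=m(\psi).\qquad∎
$$

In both cases $AS\psi$ is locally bounded on $V$. Also, $S\psi$ depends only on the even part of $\psi$. So Lemma 4 shows that $S\psi\in L^2(X)$ for all $\psi\in C_c(V)$, and that
$$
\operatorname{Cov}(S\psi,S\chi)=\int\chi\,AS\psi\,dm-m(\psi)m(\chi)\qquad(\psi,\chi\in C_c(V)). \tag{2}
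$$

**Proposition 6.** *For $\psi\in C_c^\infty(V)$ we have $\operatorname{Var}(S\psi)\le4\|\psi\|_m^2$.*

*Proof.* Passing to the even part does not increase the norm. So we may assume that $\psi$ is even and $\|\psi\|_m=1$. If $d\ge3$, then (2) and Lemma 5 give $\operatorname{Var}(S\psi)=1$. From now on let $d=2$.

*Scaling.* Choose $b>1$ such that $\psi$ is supported in $\{1/b<|v|<b\}$. Put
$$
\psi_r(v)=r^{-1}\psi(v/r),\qquad w(y)=\int_V\psi(v)\int_{\mathbb R}\psi(yv^*+uv)\,du\,dm(v).
$$
Then $\|\psi_r\|_m=1$ and $m(\psi_r)=r\,m(\psi)$. The function $w$ is smooth, and it vanishes for $y\ge b^2$ because $\det(yv^*+uv,v)=y$. Since $\psi$ is even and $(y,u)\mapsto yv^*+uv$ preserves area, $\int_0^\infty w=\zeta(2)\,m(\psi)^2$.

Apply (2) and Lemma 5 to the pair $\psi_r,\psi_s$. Substituting $v\mapsto sv$ and $u\mapsto ru/s$, and using $(sv)^*=v^*/s$, we get
$$
\operatorname{Cov}(S\psi_r,S\psi_s)=\langle\psi_r,\psi_s\rangle+j(rs),\qquad j(x)=\sum_{n\ge1}\frac{\varphi(n)}n\,w\Big(\frac nx\Big)-x\,m(\psi)^2 . \tag{3}
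$$
The point is that the second term depends only on the product $rs$. As $\operatorname{Var}(S\psi)=1+j(1)$, it suffices to show that $j(1)<3$.

*A crude bound.* For $y\ge0$ let
$$
\Delta(y)=\sum_{n\le y}\frac{\varphi(n)}n-\frac y{\zeta(2)}=\sum_{q\ge1}\frac{\mu(q)}q\Big(\Big\lfloor\frac yq\Big\rfloor-\frac yq\Big).
$$
Then $|\Delta(y)|\le\sum_q q^{-1}\min(1,y/q)=O(\log(2+y))$. Integration by parts gives, for $x\ge1$,
$$
j(x)=\int_0^\infty w(y/x)\,d\Delta(y)=-\int_0^{b^2}w'(y)\Delta(xy)\,dy=O_{\psi,b}\big(\log(b^2x)\big). \tag{4}
$$

*Squaring.* Let $x\ge1$. The function $\psi_{1/b}$ is supported inside the unit disc and $\psi_{bx}$ outside it, so $j(x)=\operatorname{Cov}(S\psi_{1/b},S\psi_{bx})$. Also $j(b^{-2})\le0$, because every term $w(nb^2)$ vanishes. By Cauchy–Schwarz and (3),
$$
j(x)^2\le\operatorname{Var}(S\psi_{1/b})\operatorname{Var}(S\psi_{bx})=\big(1+j(b^{-2})\big)\big(1+j(b^2x^2)\big)\le1+j(b^2x^2).
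$$
Hence $j(x)\ge3$ implies $j(b^2x^2)\ge j(x)^2-1\ge\frac83\,j(x)$. On the other hand, replacing $x$ by $b^2x^2$ only doubles $\log(b^2x)$. If $j(1)\ge3$, iterating from $x=1$ would therefore make $j(x)/\log(b^2x)$ unbounded, contrary to (4). So $j(1)<3$. ∎

**Proof of Theorem 2.** Let $f\in L^2(X)$, not necessarily $K$-invariant. Since $S\psi\in L^2(X)$ for $\psi\in C_c(V)$, Lemma 4 shows that $A|f|$ is locally integrable on $V$. In particular $Af$ is defined almost everywhere. For every $\psi\in C_c^\infty(V)$, Lemma 4 and Proposition 6 give
$$
\Big|\int\psi\,(Af-\mathbb Ef)\,dm\Big|=|\operatorname{Cov}(f,S\psi)|\le2\|f\|_2\|\psi\|_m .
$$
By duality,
$$
\|Af-\mathbb Ef\|_m^2\le4\|f\|_2^2 . \tag{5}
$$
Under the substitution $|v|^d=e^{\alpha t}$, the measure $m$ pushes forward to
$$
\frac{\alpha\,\omega_d}{2\zeta(d)}\,e^{\alpha t}dt=\frac{e^{\alpha t}\,dt}{\alpha C_d^2}. \tag{6}
$$
For $K$-invariant $f$, formulas (1) and (6) turn (5) into Theorem 2. ∎

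This completes the proof of Theorem 1.

## 4. Proof of Theorem 3

We apply (5) to the derivatives of $f$. For traceless symmetric $Y$, let $f_Y(\Lambda)=\frac{d}{ds}\big|_{s=0}f(e^{sY}\Lambda)$. This is a bounded continuous function on $X$ that depends linearly on $Y$. If $(Y_i)$ is an orthonormal basis for the inner product $4\operatorname{tr}(YY')$, then $\sum_if_{Y_i}^2=|\nabla f|^2$. Differentiation under the integral sign shows that $D$ is $C^1$ and that
$$
\mathbb Ef_Y=0,\qquad Af_Y(v)=\frac d{ds}\Big|_{s=0}Af(e^{sY}v).
$$

Let $|v|^d=e^{\alpha t}$, and choose $\sigma\in K$ with $v=|v|\sigma e_d$. The matrix $Y=\sigma Z\sigma^{-1}$ has norm $1$ and satisfies $e^{sY}v=e^{\alpha s/d}v$. So (1) gives $D'(t)=Af_Y(v)$, and hence $D'(t)^2\le\sum_i\big(Af_{Y_i}(v)\big)^2$. Integrating over $v$ and using (5) and (6), we obtain
$$
\int_{\mathbb R}D'(t)^2e^{\alpha t}dt\le4\alpha C_d^2\|\nabla f\|_2^2 .
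$$

Theorem 2 implies $\liminf_{s\to\infty}D(s)^2=0$, so $D(t)^2\le2\int_t^\infty|DD'|\,ds$. By Cauchy–Schwarz and Theorem 2 again,
$$
e^{\alpha t}D(t)^2\le2\int_t^\infty|D(s)D'(s)|\,e^{\alpha s}ds\le8\alpha C_d^2\,\|f\|_2\|\nabla f\|_2 .
$$
The middle term is the tail of a convergent integral, so it tends to $0$ as $t\to\infty$. ∎
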